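# Non-compact Kazama–Suzuki cosets and the classification of unitary N=2 W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irreducible Hermitian symmetric pair we find all real levels at which the Kazama–Suzuki coset is unitary. Besides the compact series there is exactly one more series, attached to the non-compact dual space. We deduce the classification of the unitary simple W-algebras $\mathcal W_\kappa(\mathfrak{sl}_{n+1|n})$ for all $n$. For $n=2$ it shows that Romans' necessary conditions of 1992 are sufficient. The method also gives a Friedan–Qiu–Shenker theorem for the central charges of all simply laced principal W-algebras.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra with dual Coxeter number $h^\vee$. Normalise $(\cdot|\cdot)$ so that long roots have square length 2. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a symmetric decomposition, and let $F$ be the free fermion algebra on $\mathfrak p$. For real $k$ with $t:=k+h^\vee\ne0$, put
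$$\mathcal C^k=(V^k(\mathfrak g)\otimes F)^{\mathfrak k[z]},$$
and let $\mathcal C_k$ be its simple quotient. The Kac–Todorov Dirac field $G$ [KT] makes $\mathcal C^k$ superconformal, with
$$c=\tfrac32\dim\mathfrak p\,(1-h^\vee/t).$$
The pair is *Hermitian* if $\mathfrak k$ has a non-zero centre. Then $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$ and $G=G^++G^-$, and $\mathcal C^k$ is the $N=2$ Kazama–Suzuki coset [KS].

Give $F$ its unitary structure. On $V^k(\mathfrak g)$ use the compact real form if $t>0$, and the non-compact form with Cartan decomposition $\mathfrak k\oplus\mathfrak p$ if $t<0$. This defines an antilinear involution $\phi$ of $\mathcal C^k$. The Sugawara operators $L_0,L_1$ of $\mathfrak k$ kill $\mathcal C^k$, so the ambient Hermitian form restricts to the $\phi$-invariant form, as in [KMP1, §9]. Its radical is the maximal ideal. We call $\mathcal C_k$ *unitary* if the induced form is positive definite.

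Let $\mathfrak k_i$ be the simple ideals of $\mathfrak k$, with dual Coxeter numbers $h_i$ and Dynkin indices $m_i$ in $\mathfrak g$. Put $\ell_i=m_i|t|-h_i$.

**Theorem A.** *The algebra $\mathcal C_k$ is unitary if*

1. *$k\in\mathbb Z_{\ge0}$, or*
2. *$t<0$ and $\ell_i\in\mathbb Z_{\ge0}$ for all $i$.*

*If the pair is Hermitian, it is unitary in no other case.*

With $p=-t$, the Hermitian cases of (2) are as follows.

| Non-compact form | Unitary values of $p$ |
|---|---|
| $SU(1,1)$ | all $p>0$ |
| $SU(a,b)$, $a\ge b$, $a\ge2$ | integers $p\ge a$ |
| $SO(n,2)$, $n\ge5$ | integers $p\ge n-2$ |
| $SO^*(2n)$, $n\ge5$ | integers $p\ge n$ |
| $Sp(2n,\mathbb R)$, $n\ge2$ | $2p\in\mathbb Z$, $2p\ge n$ |
| $E_{6(-14)}$ | integers $p\ge8$ |
| $E_{7(-25)}$ | integers $p\ge12$ |

In the next two theorems, "unitary" means unitary for *some* antilinear involution fixing the conformal vector.

**Theorem B.** *Let $n\ge2$ and $\kappa\in\mathbb C\setminus\{-1\}$. The simple principal W-algebra $\mathcal W_\kappa(\mathfrak{sl}_{n+1|n})$ is unitary if and only if $\kappa=-1+\frac1{p+1}$ or $\kappa=-1-\frac1p$ for an integer $p\ge n$. The corresponding central charges are*
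$$c=3n\Big(1-\frac{n+1}{p+1}\Big)\quad\text{and}\quad c=3n\Big(1+\frac{n+1}{p}\Big).$$

**Theorem C.** *Let $\mathfrak g$ be simply laced, of rank $r$ and Coxeter number $h$. A simple principal W-algebra $\mathcal W_\kappa(\mathfrak g)$ with $c<r$ is unitary if and only if $c=r\big(1-\frac{h(h+1)}{p(p+1)}\big)$ for an integer $p\ge h$.*

All $c\ge r$ are unitary by [KMP2], so Theorem C completes the classification in types ADE. Section 8 constructs massless unitary modules from discrete series representations.

### Previous results

- Case (1) of Theorem A is due to Kazama and Suzuki [KS]. The case $SU(1,1)$ is classical [BFK, DPL].
- Non-compact models of higher rank were proposed by Bars and Nemeschansky [B, BN]. Romans [R] showed that unitarity restricts the $N=2$ super-$W_3$ algebra, our case $n=2$, to an ascending and a descending series. He suggested that compact and non-compact cosets realise them.
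- Björnsson and Hwang [BH1, BH2] gave no-ghost theorems for Hermitian pairs and antidominant highest weight modules. Their hypothesis forces $|t|>h^\vee-1$. Their necessity argument concerns those modules, and they note in [BH2] that it is not complete beyond rank two.
- Kac, Möseneder Frajria and Papi [KMP2] proved that a vertex algebra with a unitary module is unitary. Together with [BH2], this would give case (2) at the levels treated there. Among basic Lie superalgebras that are not Lie algebras, their free field method covers only $\mathfrak{osp}_{1|2n}$ and $\mathfrak{osp}_{2|2n}$.
- Ito's conjecture identifies $\mathcal W^\kappa(\mathfrak{sl}_{n+1|n})$ with a Kazama–Suzuki coset as a one-parameter family. It was proved in [CKLSS], which gives the ascending series in Theorem B.
- In Theorem C, sufficiency is due to [ACL]. Necessity is due to [FQS] for $\mathfrak{sl}_2$ and was treated in type A by Mizoguchi [M]. See [CTW] for $\mathfrak{sl}_3$.

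The new results are:

- necessity in Theorem A in every rank;
- sufficiency down to the exact threshold, and for all symmetric pairs;
- the full classification in Theorem B;
- Theorem C in types D and E.

### Method

We take from [KMP1] the idea of realising a W-algebra inside $V^k(\mathfrak g)\otimes F$ through Dirac operators and complex structures, and reading off unitarity from the ambient form. There the ambient form is positive, while here it is indefinite.

We compute its signature on the coset exactly. For this we use the BRST description of cosets [KSc], the no-ghost argument of [FGZ] also used in [BH1], and deformation of signature characters as in [V]. A second cubic Dirac operator then locates a negative vector at every excluded level.

## 2. Signatures of commutants

Let $\mathfrak a$ be $\mathfrak g$ or $\mathfrak k$, with Killing form $B_{\mathfrak a}$. A module over $\widehat{\mathfrak a}$ has *shifted level* $s$ if its level is the form $s(\cdot|\cdot)-\frac12B_{\mathfrak a}$. Write $V(\mathfrak a,s)$ for the universal vacuum module. Thus $V^k(\mathfrak g)=V(\mathfrak g,t)$, and $V^k(\mathfrak g)\otimes F$ has shifted level $t$ over $\widehat{\mathfrak k}$.

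All modules are $\frac12\mathbb Z_{\ge0}$-graded. Each graded piece is a direct sum, with finite multiplicities, of finite-dimensional unitarisable $\mathfrak k$-modules. In a tensor product, all factors but one have finite-dimensional pieces. A module is *free* if it is free over $U(\mathfrak n_-)$, where $\mathfrak n_-=z^{-1}\mathfrak k[z^{-1}]$. The tensor product of a free module with any module is free.

Let $x\mapsto x^*$ be the antilinear map equal to $-1$ on the chosen real form. A *Hermitian* module $M$ has a possibly degenerate form with $x_n^\dagger=(x^*)_{-n}$, for which the graded pieces are orthogonal. Put $\overline M=M/\mathrm{rad}$. Split $\overline M_d=M_d^+\oplus M_d^-$ into orthogonal positive and negative $\mathfrak k$-submodules, and set
$$\operatorname{neg}\overline M=\sum_d q^d[M_d^-],\qquad \operatorname{sig}\overline M=\operatorname{ch}\overline M-2\operatorname{neg}\overline M.$$
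Both ch and sig are multiplicative. Let $\langle\cdot\rangle$ denote the multiplicity of the trivial $\mathfrak k$-module. For a finite-dimensional module $E$, put
$$\Delta_E=\prod_{n\ge1}\sum_i(-q^n)^i[\Lambda^iE],\qquad \Delta_E^+=\prod_{n\ge1}\sum_iq^{ni}[\Lambda^iE].$$

**Lemma 2.1.** *Let $s<0$, and use the non-compact form of $\mathfrak g$. Let $X$ be an irreducible unitary Harish-Chandra module with infinitesimal character $\Lambda$. Suppose that $X$ is trivial, or that $|\mathrm{Re}(\Lambda|\alpha)|\le|s|$ for all roots $\alpha$. Then the induced $\widehat{\mathfrak g}$-module $\operatorname{Ind}X$ of shifted level $s$ is nondegenerate, and*
$$\operatorname{ch}\operatorname{Ind}X=\frac{[X]}{\Delta_{\mathfrak k}\Delta_{\mathfrak p}},\qquad \operatorname{sig}\operatorname{Ind}X=\frac{[X]}{\Delta^+_{\mathfrak k}\Delta_{\mathfrak p}}.$$
*Likewise $V(\mathfrak k,s)$ is nondegenerate, with character $1/\Delta_{\mathfrak k}$ and signature $1/\Delta^+_{\mathfrak k}$.*

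*Proof.* Suppose the radical is non-zero at some shifted level $s'\le s$. Its lowest piece has degree $d\ge1$ and is killed by all positive modes. By the Sugawara formula, the Casimir operator $\Omega$ acts on it by $\Omega(X)+2s'd$. For trivial $X$ this number is negative, which is impossible on a finite-dimensional module.

In general the piece lies in $X\otimes E$, where the weights $\gamma$ of $E$ are sums of at most $d$ roots. By [Ko], the eigenvalues of $\Omega-\Omega(X)$ on $X\otimes E$ have the form $2(\Lambda|\gamma)+(\gamma|\gamma)$. Their real parts exceed $-2|s|d\ge2s'd$, a contradiction.

The signature is therefore constant for $s'\le s$. Identify $\operatorname{Ind}X$ with $S(z^{-1}\mathfrak g[z^{-1}])\otimes X$ by symmetrisation, and rescale every mode by $|s'|^{-1/2}$. As $s'\to-\infty$, the form tends to the Fock form with one-particle form $-n(x^*|y)$ in degree $n$, tensored with the form of $X$. The one-particle form is negative on $\mathfrak k$ and positive on $\mathfrak p$, which gives the formula. The same proof applies to $V(\mathfrak k,s)$. ∎

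We recall relative semi-infinite cohomology [FGZ]. Let $A,B$ be $\widehat{\mathfrak k}$-modules of opposite shifted levels. Let $x_a$ be a basis of the compact form of $\mathfrak k$, with structure constants $f_{ab}^e$. Let $\mathcal G$ be the Fock space of ghosts $\mathsf b_{a,n},\mathsf c^a_n$ with $n\neq0$. Then $H^\bullet(A\otimes B)$ is the cohomology of $(A\otimes B\otimes\mathcal G)^{\mathfrak k}$ under
$$Q=\sum \mathsf c^a_{-n}x_{a,n}-\tfrac12\sum f_{ab}^e\,\mathsf c^a_{-m}\mathsf c^b_{-n}\mathsf b_{e,m+n},$$
where all mode numbers are non-zero. The complex is finite-dimensional in each conformal degree.

Give $\mathcal G$ the form with $\mathsf b_n^\dagger=\mathsf b_{-n}$ and $\mathsf c_n^\dagger=\mathsf c_{-n}$. Each one-particle level consists of a positive and a negative copy of $\mathfrak k$. So $\mathcal G$ has signature $\Delta_{\mathfrak k}\Delta_{\mathfrak k}^+$, while its Euler characteristic is $\Delta_{\mathfrak k}^2$. For Hermitian $A,B$ we have $Q^\dagger=-Q$.

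The next lemma is essentially contained in [FGZ].

**Lemma 2.2.**

*(a) If $B$ is a universal vacuum module, then $v\mapsto v\otimes1\otimes1$ gives an isomorphism $A^{\mathfrak k[z]}\cong H^0(A\otimes B)$.*

*(b) If one of $A,B$ is nondegenerate Hermitian and free, then $H^i(A\otimes B)=0$ for $i\neq0$.*

*(c) If both are nondegenerate Hermitian and one is free, then $H^0$ is nondegenerate, and*
$$\operatorname{ch}H^0=\langle\operatorname{ch}A\,\operatorname{ch}B\,\Delta_{\mathfrak k}^2\rangle,\qquad \operatorname{sig}H^0=\langle\operatorname{sig}A\,\operatorname{sig}B\,\Delta_{\mathfrak k}\Delta^+_{\mathfrak k}\rangle.$$

*Proof.* The complex is a bicomplex with $Q=Q'+Q''$, where $Q'$ adds one $\mathsf c$ and $Q''$ removes one $\mathsf b$. The operator $Q''$ is the Chevalley–Eilenberg homology differential of $\mathfrak n_-$ with coefficients in $A\otimes B\otimes\Lambda(\mathsf c)$. If a factor is free, this homology sits in $\mathsf b$-degree zero. Taking $\mathfrak k$-invariants is exact, so $H^i=0$ for $i<0$.

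In (a), the subcomplex $(A\otimes1\otimes\Lambda(\mathsf c))^{\mathfrak k}$ maps isomorphically onto the $Q''$-homology. It is the cochain complex of $(\mathfrak k[z],\mathfrak k)$ with values in $A$, whose $H^0$ is $A^{\mathfrak k[z]}$.

In (b), the Hermitian dual of the complex is a complex of the same kind, with the same free factor and reversed ghost number. So $H^i=0$ for $i>0$ as well.

In (c), the character is the Euler characteristic. Since $\ker Q=(\operatorname{im}Q)^\perp$ and $\operatorname{im}Q$ is isotropic, the cohomology is nondegenerate and has the signature of the complex. ∎

**Proposition 2.3.** *Let $M$ be a Hermitian $\widehat{\mathfrak k}$-module of shifted level $s\neq0$. Put $\mathcal C=M^{\mathfrak k[z]}$ and $V=V(\mathfrak k,-s)$. Suppose that $s>0$, or that $M$ is nondegenerate and free. Then $\operatorname{ch}\mathcal C=\langle\operatorname{ch}M\,\Delta_{\mathfrak k}\rangle$, and there is an isometry*
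$$\overline{\mathcal C}\cong H^0(\overline M\otimes\overline V).$$
*If $s>0$, then $\operatorname{ch}\overline{\mathcal C}=\langle\operatorname{ch}\overline M\,\Delta_{\mathfrak k}\rangle$ and $\operatorname{neg}\overline{\mathcal C}=\langle\operatorname{neg}\overline M\,\Delta_{\mathfrak k}\rangle$.*

*Proof.* One of $M,V$ is nondegenerate and free, by hypothesis or by Lemma 2.1. Lemma 2.2(a),(b) gives $\mathcal C=H^0(M\otimes V)$ and its character.

The kernel of $M\otimes V\to\overline M\otimes\overline V$ is $M\otimes\operatorname{rad}V$ or $\operatorname{rad}M\otimes V$. It has a nondegenerate free factor, so its $H^1$ vanishes. Hence $\mathcal C\to H^0(\overline M\otimes\overline V)$ is onto. This map preserves the forms and its target is nondegenerate, so its kernel is the radical.

The last two formulas follow from Lemmas 2.1 and 2.2(c). ∎

## 3. The transfer formula

Let $\mathcal P$ be the free supercommutative algebra on a bosonic copy of $\mathfrak p$ in each degree $1,2,\dots$ and a fermionic copy in each degree $\frac12,\frac32,\dots$. Its character is $P=\operatorname{ch}F/\Delta_{\mathfrak p}$.

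**Theorem 3.1.** *Put $\mathfrak a=\mathfrak g$ if $t>0$ and $\mathfrak a=\mathfrak k$ if $t<0$. Let $\mathbb L=\overline{V(\mathfrak a,|t|)}$, with the compact real form. Then*
$$\operatorname{ch}\mathcal C^k=\langle P\rangle,\qquad \operatorname{ch}\mathcal C_k=\langle\operatorname{ch}\mathbb L\;\Delta_{\mathfrak a}P\rangle,\qquad \operatorname{neg}\mathcal C_k=\langle\operatorname{neg}\mathbb L\;\Delta_{\mathfrak a}P\rangle.$$

*Proof.* Apply Proposition 2.3 to $M=V^k(\mathfrak g)\otimes F$. For $t>0$, use $\Delta_{\mathfrak k}\operatorname{ch}F=\Delta_{\mathfrak g}P$.

For $t<0$, the module $M$ is free by the PBW theorem. By Lemma 2.1 it is nondegenerate, with $\operatorname{ch}M=P/\Delta_{\mathfrak k}$ and $\operatorname{sig}M=P/\Delta^+_{\mathfrak k}$. Substitute these in Lemma 2.2(c). ∎

In cases (1) and (2) of Theorem A, $\mathbb L$ is a tensor product of integrable vacuum modules and possibly a positive Heisenberg module. So $\operatorname{neg}\mathbb L=0$, and $\mathcal C_k$ is unitary. This proves sufficiency.

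For necessity we must rule out cancellation, because $\Delta_{\mathfrak a}$ has coefficients of both signs.

## 4. The Dirac operator and the first negative vector

Let $\mathfrak s$ be a simple Lie algebra with its own normalised form and compact structure. Let $h$ be its dual Coxeter number, $\theta$ its highest root, and $E_\mu$ its irreducible module of highest weight $\mu$. Let $\mathbb L$ be the simple vacuum module of real level $\ell>-h$.

**Lemma 4.1.** *Suppose $q^d[E_\mu]$ occurs in $\operatorname{ch}\mathbb L\,\Delta_{\mathfrak s}$ or in $\operatorname{sig}\mathbb L\,\Delta_{\mathfrak s}$. Then $\mu$ is a sum of at most $d$ roots, and*
$$(\mu|\mu+2\rho)\ge2(\ell+h)d.\tag{4.1}$$

*Proof.* Take an orthonormal basis $x_a=x_a^*$ of $\mathfrak s$. Let $\mathcal S$ be the positive definite Fock space of fermions $\psi^a_n$, $n\in\mathbb Z\setminus\{0\}$, with $\{\psi^a_m,\psi^b_n\}=\delta_{ab}\delta_{m,-n}$. On $\mathbb L\otimes\mathcal S$ consider the cubic Dirac operator
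$$D=\sum x_{a,n}\psi^a_{-n}-\tfrac16\sum_{l+m+n=0}([x_a,x_b]|x_e)\,\psi^a_l\psi^b_m\psi^e_n.$$
It is odd, self-adjoint and $\mathfrak s$-equivariant. In degree $d$ it satisfies
$$D^2=(\ell+h)d-\tfrac12\Omega.$$
This is Garland's Laplacian formula [Ku, §3.4]. It extends from integrable levels to all levels: on the universal vacuum module both sides are polynomial in $\ell$, and that module agrees with $\mathbb L$ up to degree $d$ for integers $\ell\ge d$.

Let $Y=Y_{\rm ev}\oplus Y_{\rm odd}$ be the multiplicity space of $E_\mu$ in degree $d$. It vanishes unless $\mu$ is a sum of at most $d$ roots. The two coefficients in question are the differences of the dimensions and of the signatures of $Y_{\rm ev}$ and $Y_{\rm odd}$.

If (4.1) fails, then $D^2$ is a positive scalar on $Y$. A multiple of $D$ is then an isometry from $Y_{\rm ev}$ onto $Y_{\rm odd}$, so both differences vanish. ∎

**Lemma 4.2.** *Suppose $j-2<\ell<j-1$ for an integer $j\ge2$. Then*
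$$\operatorname{neg}\mathbb L\;\Delta_{\mathfrak s}=q^j[E_{j\theta}]+\sum a_{d,\mu}\,q^d[E_\mu],$$
*where every term of the sum has $d\ge j+1$ and $\mu(\theta^\vee)\ge2j$.*

*Proof.* Let $q^d[E_\mu]$ occur, so $d\ge1$. Then $\beta=d\theta-\mu$ is a non-negative integer combination of simple roots. Since $(\theta|2\rho)=2h-2$, inequality (4.1) becomes
$$(\mu|\theta)\ge2\ell+2+(\beta|\mu+2\rho)/d.\tag{4.2}$$
If $(\beta|\theta)=0$, then $(\mu|\theta)=2d$ is even and exceeds $2j-2$.

Otherwise some simple root $\alpha$ with $(\alpha|\theta)\ge1$ has coefficient $b\ge1$ in $\beta$. Then
$$(\beta|\mu+2\rho)\ge(\alpha|\mu)+b(\alpha|\alpha)\ge(\alpha|\mu)+(\alpha|\beta)=d(\alpha|\theta)\ge d,$$
and (4.2) gives $(\mu|\theta)>2j-1$.

In both cases $(\mu|\theta)\ge2j$. Every root $\gamma\neq\theta$ has $(\gamma|\theta)\le1$. Hence $d\ge j$, with equality only for $\mu=j\theta$.

The coefficient of $q^j$ is therefore a multiple of $[E_{j\theta}]$, and it equals the coefficient of $q^j$ in $\operatorname{neg}\mathbb L$. The $j\theta$-weight space in degree $j$ is spanned by $(e_\theta)_{-1}^j\mathbf 1$. Its norm is $j!\,\ell(\ell-1)\cdots(\ell-j+1)<0$, so the multiple is 1. ∎

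## 5. Necessity in Theorem A

Let the pair be Hermitian, and suppose that neither (1) nor (2) holds.

**The case $t>0$.** If $k<0$, then $c<0$. Otherwise $j-2<k<j-1$ for some $j\ge2$. By Theorem 3.1 and Lemma 4.2, the coefficient of $q^j$ in $\operatorname{neg}\mathcal C_k$ is $\dim E_{j\theta}^{\mathfrak k}$.

Realise $E_{j\theta}\subset S^j\mathfrak g$ as the span of the $x^j$, with $x$ in the minimal nilpotent orbit. Let $\zeta\neq0$ be central in $\mathfrak k$. The functional $x^j\mapsto(\zeta|x)^j$ is $\mathfrak k$-invariant. It is non-zero because the orbit spans $\mathfrak g$. So the coefficient is positive.

**The case $t<0$.** There are one or two simple ideals $\mathfrak k_i$, since (2) is automatic if there are none. Let $\mathbb L_i$ be the simple vacuum module of $\mathfrak k_i$ at level $\ell_i>-h_i$. Put
$$A_i=\operatorname{ch}\mathbb L_i\,\Delta_{\mathfrak k_i},\qquad N_i=\operatorname{neg}\mathbb L_i\,\Delta_{\mathfrak k_i}.$$
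The Heisenberg factor cancels in Theorem 3.1, so
$$\operatorname{neg}\mathcal C_k=\langle NP\rangle,\qquad N=N_1\ \text{ or }\ N=N_1A_2+A_1N_2-2N_1N_2.\tag{5.1}$$

Suppose first that some $\ell_i<0$. Then $N=q\sum_{\ell_i<0}[\mathfrak k_i]+O(q^2)$. By (4.1), the trivial module does not occur in $N$. Since $\mathfrak k_i\subset\Lambda^2\mathfrak p\subset\mathcal P_1$, the coefficient of $q^2$ in (5.1) is positive.

Two ideals occur only for $\mathfrak{su}(a,b)$, where both have index 1. So in the remaining case every $\ell_i$ is positive and non-integral. Write $j_i-2<\ell_i<j_i-1$ with $j_i\ge2$. Let $\theta_i$ be the highest root of $\mathfrak k_i$. Let $\delta_i$ be the least degree of $\mathcal P$ in which $\theta_i^\vee$ has an eigenvalue at least $2j_i$.

**Lemma 5.1.** *The $\mathfrak k$-module $E_{j_i\theta_i}$ occurs in $\mathcal P$ in a degree less than $\delta_i+1$.*

*Proof.* Drop the index $i$. The element $\omega=\operatorname{ad}e_\theta\in\operatorname{End}\mathfrak p^+=\mathfrak p^+\otimes\mathfrak p^-$ is a highest weight vector of weight $\theta$. Place each of its two tensor factors in the lowest fermionic or bosonic copy of $\mathfrak p$. This gives highest weight vectors $\omega_{ff},\omega_{bf},\omega_{bb}\in\mathcal P$ of degrees $1,\frac32,2$. A non-zero product of highest weight vectors is again a highest weight vector.

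*Suppose $\theta$ is long in $\mathfrak g$.* Then $\theta^\vee$ has eigenvalues in $\{0,\pm1\}$ on $\mathfrak p$. Its 1-eigenspace has dimension $2r$, where $r\geq1$ is the rank of $\omega$. Put $a=\min(j,r)$.

A monomial of eigenvalue at least $2j$ has at least $2j$ factors of eigenvalue 1. At most $2r$ of them have degree $\frac12$, so $\delta\ge2j-a$. The vector $\omega_{ff}^a\,\omega_{bb}^{j-a}$ is non-zero and has degree $2j-a$.

*Suppose $\theta$ is short.* Then $(\mathfrak g,\mathfrak k)=(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$ with $n\ge2$, and $\theta=\epsilon_1-\epsilon_n$. The top eigenvalue of $\theta^\vee$ on $\mathfrak p$ is 2. Its eigenspace is spanned by the highest weight vectors $u,v$, of weights $2\epsilon_1$ and $-2\epsilon_n$.

Every generator of $\mathcal P$ has degree at least half its eigenvalue, except the lowest fermions $u_f,v_f$, which each fall short by $\frac12$. So $\delta\ge j-1$.

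For $j=2a$, take $u_fv_f(u_bv_b)^{a-1}$, of degree $j-1$. For $j=2a+1$, multiply this vector by $\omega_{bf}$. The product is non-zero because $\omega$ has rank $n\ge2$, and it has degree $j-\frac12$. ∎

Put $d_0=\min_i(j_i+\delta_i+1)$. By Lemma 4.2,
$$N=\sum_iq^{j_i}[E_{j_i\theta_i}]+(\text{other terms}),$$
where each other term $q^d[E_\mu]$ has $d\ge j_i+1$ and $\mu(\theta_i^\vee)\ge2j_i$ for some $i$. Those terms contribute to (5.1) only in degrees at least $d_0$.

The displayed modules are self-dual and contribute non-negatively. By Lemma 5.1, one of them contributes in a degree below $d_0$. Hence $\operatorname{neg}\mathcal C_k\neq0$, and Theorem A is proved. ∎

## 6. Proof of Theorem B

Take $(\mathfrak g,\mathfrak k)=(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)$ with $n\ge2$. Put $\kappa=-1+1/t$ and $\mathcal W^\kappa=\mathcal W^\kappa(\mathfrak{sl}_{n+1|n})$. Write $R_V$ for the Poisson superalgebra $V/C_2(V)$. We use two known facts.

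**(W1)** [KW, DK] $\mathcal W^\kappa$ is freely generated by fields indexed by a basis of the centraliser of the principal nilpotent $f$, and these depend polynomially on $\kappa$. The algebra $R_{\mathcal W}$ is the Poisson superalgebra of the Slodowy slice, independently of $\kappa$. The linear part of its bracket is the bracket of the centraliser.

**(W2)** [CKLSS] For $\kappa\ne-1$ the generators may be chosen to include $N=2$ fields $J,G^\pm,L$. For each $0\le a<n$ there are even generators of weights $a+1$ and $a+2$, and two odd generators of weight $a+\frac32$. Over $\mathbb C(t)$ there is an isomorphism $\mathcal W^\kappa\cong\mathcal C^k$ respecting the $N=2$ structure.

We need this isomorphism at individual levels.

**Proposition 6.1.** *For real $t\ne0,1$ we have $\mathcal W^\kappa\cong\mathcal C^k$. This algebra is generated by $G^\pm$ and the Virasoro vector $T$ of the subcoset $(V^k(\mathfrak{sl}_n)\otimes L_1(\mathfrak{sl}_n))^{\mathfrak{sl}_n[z]}$.*

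*Proof.* **Step 1: $\mathcal W^\kappa$ is generated in weights at most 2.**

The centraliser of $f$ consists of the supertraceless $\mathbb C[f]$-endomorphisms of $\mathbb C[f]/f^{n+1}\oplus\Pi\,\mathbb C[f]/f^n$. Let $f_1$ act as $f$ on the first summand and as zero on the second. Let $w$ be the corresponding generator, of weight 2.

The two odd Hom-spaces are cyclic $\mathbb C[f]$-modules, on which $\operatorname{ad}f_1$ acts as $\pm f$. So, modulo derivatives and products, each odd generator of weight above $\frac32$ is obtained by applying $w_{(0)}$ to the preceding one.

Let $A$ be the subalgebra generated in weights at most 2. Suppose $A$ contains all weights below an integer $j\ge2$. There is no generator of weight $\frac12$, so the previous paragraph shows that $A$ contains weight $j+\frac12$. For $y$ of weight $j$,
$$2jy=G_{1/2}G_{-1/2}y+G_{-1/2}G_{1/2}y\in A.$$
By induction, $A=\mathcal W^\kappa$.

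**Step 2: $\mathcal C^k$ is generated by $G^\pm$ and $T$.**

Let $\pi$ be the projection of $V^k(\mathfrak g)\otimes F$ onto its $C_2$-algebra $S(\mathfrak g)\otimes\Lambda(\mathfrak p)$. Use matrix coordinates $\left(\begin{smallmatrix}x&u\\ v&-\operatorname{tr}x\end{smallmatrix}\right)$, and let $x_0$ be the traceless part of $x$. Call the odd coordinates $\psi,\bar\psi$, so that $\pi(G^+)\propto\psi u$ and $\pi(G^-)\propto v\bar\psi$. Here $\propto$ means equality up to a non-zero factor.

On $\mathcal C^k$, the operator $T_{(0)}$ is the sum of the Sugawara operators $L_{-1}$ of $V^k(\mathfrak{sl}_n)$ and $L_1(\mathfrak{sl}_n)$. The first Sugawara vector projects to $\operatorname{tr}x_0^2/(2(t-1))$. The second projects to a quartic in the fermions. Put $U_a^\pm=T_{(0)}^aG^\pm$. Modulo terms of degree at least three in the fermions,
$$\pi(U_a^+)\propto\psi x_0^au,\qquad \pi(U_a^-)\propto vx_0^a\bar\psi.$$
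Hence $\pi(G^-_{(0)}U_a^+)\propto vx_0^au$ modulo fermions.

Next write $G^-_{(1)}\propto\sum_{i,m}v_{i,m}\bar\psi_{i,1/2-m}$. When $u$, $v$ and the fermions are set to zero, only $m=0$ contributes to $\pi(G^-_{(1)}U_a^+)$. It gives a non-zero multiple of
$$\sum_i\{v_i,(x_0^au)_i\}\big|_{u=v=0}\ \propto\ \operatorname{tr}x_0^{a+1}+\tfrac{n+1}n\operatorname{tr}x\,\operatorname{tr}x_0^a.$$

For $0\le a<n$, these functions and the $vx_0^au$ are algebraically independent. They are the lowest terms in $(u,v)$ of the fermion-free parts of our $2n$ even symbols, so those parts are independent too. The odd symbols have independent differentials wherever $u$ and $v$ are cyclic for $x_0$.

Thus the symbols of the $4n$ fields $U_a^\pm$, $G^-_{(0)}U_a^+$, $G^-_{(1)}U_a^+$ belong to a coordinate system at a generic point. Their jets are then algebraically independent. By Li's filtration, the ordered monomials in these fields and their derivatives are linearly independent.

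The fields have the weights listed in (W2). By Theorem 3.1, $\operatorname{ch}\mathcal C^k$ does not depend on $t$, so it equals $\operatorname{ch}\mathcal W^\kappa$. The fields therefore freely generate $\mathcal C^k$.

**Step 3: comparison.**

Fix a real $t_0\neq0,1$, and let $\mathcal O\subset\mathbb C(t)$ be the local ring at $t_0$. By (W2), the two families give lattices $\mathcal W_{\mathcal O}$ and $\mathcal C_{\mathcal O}$ in one algebra over $\mathbb C(t)$. They specialise to $\mathcal W^\kappa$ and $\mathcal C^k$, the latter because $\operatorname{ch}\mathcal C^k$ is constant. After a rescaling $G^\pm\mapsto\lambda^{\pm1}G^\pm$, they share the generators $J,G^\pm,L$.

Write $w\equiv\gamma T$ modulo $L$, ${:}JJ{:}$ and $\partial J$, with $\gamma\in\mathbb C(t)^\times$. Let $I$ be the ideal of $R=R_{\mathcal W}$ generated by the odd elements. The charge 1 part of $I/I^2$ is a free $R/I$-module, with basis $\psi x_0^au$ for $0\le a<n$. On this module:

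- $\{L,\cdot\}$ is zero;
- $\{J^2,\cdot\}$ is a scalar;
- $\{T,\cdot\}$ is $R/I$-linear and multiplies by $\pm x_0/(t-1)$.

Let $\tau\in R/I$ be the trace of the square of the traceless part of $\{w,\cdot\}$. The image of $T$ in $R/I$ is $\operatorname{tr}x_0^2/(2t(t-1))$. Hence
$$\tau=\frac{\gamma^2\operatorname{tr}x_0^2}{(t-1)^2}=\frac{2t\gamma^2}{t-1}\,T\equiv\frac{2t\gamma}{t-1}\,w\pmod{L,\ J^2}.$$
By (W1), $\tau$ does not depend on $t$. So $\gamma$ is a non-zero constant times $(t-1)/t$, and is a unit of $\mathcal O$.

The same equation now shows that $T\in\mathcal W_{\mathcal O}+\mathbb C(t)\,\partial J$. Since $L_1T=0$ and $L_1\partial J=2J$, we get $T\in\mathcal W_{\mathcal O}$. As $\gamma$ is a unit, $T$ can replace $w$ as a generator. By Steps 1 and 2 and Nakayama's lemma, both lattices are generated by $G^\pm$ and $T$. They coincide. ∎

To handle arbitrary involutions we use the following observation.

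**Lemma 6.2.** *Let $V$ be a simple vertex operator superalgebra with an involution $\phi$, and suppose that $V$ is unitary for an involution $\phi'$. Then the automorphism $g=\phi'\phi$ is diagonalisable with real eigenvalues. Let $V^+$ and $V^-$ be the sums of its positive and negative eigenspaces. Then $V^+$ is a subalgebra and $V^-$ is a module over it. The $\phi$-form is positive definite on $V^+$ and negative definite on $V^-$.*

*Proof.* Both Hermitian forms come from the invariant bilinear form, so $(a,b)_\phi=(ga,b)_{\phi'}$. Thus $g$ is self-adjoint for a positive definite form. Its eigenvalues multiply under all products. ∎

*Proof of Theorem B.* The listed levels are those with $t\in\mathbb Z$ and either $t\ge n+1$ or $t\le-n$. They are unitary by Proposition 6.1 and Theorem A.

Conversely, suppose $V=\mathcal W_\kappa$ is unitary for some $\phi'$. Then $c=3n(1-(n+1)/t)$ is real and non-negative. The value $c=0$ is on the list, so assume $c>0$. Then $t>n+1$ or $t<0$, and $V=\mathcal C_k$.

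The $\phi$-form is positive in weight $\frac32$, so $G^\pm\in V^+$. The weight 2 commutant of $J$ is spanned by the commuting Virasoro vectors
$$T\quad\text{and}\quad T'=L-T-\tfrac3{2c}{:}JJ{:}.$$
The involution $\phi'$ permutes those of them that are non-zero. It cannot exchange them, since $T$ would then have norm $T'_{(3)}T=0$. So $g$ fixes $T$, and $T\in V^+$.

By Proposition 6.1, $V=V^+$. Hence $V$ is unitary for $\phi$, and Theorem A gives the list. ∎

## 7. Proof of Theorem C

By Feigin–Frenkel duality, which holds at all non-critical levels (see [KMP2]), we may assume $\kappa+h=p/(p+1)$ with $p>0$ real. Put $k=p-h$. The coset theorem of [ACL] holds for $k+h\notin\mathbb Q_{\le0}$ and gives
$$\mathcal W^\kappa(\mathfrak g)=(V^k(\mathfrak g)\otimes L_1(\mathfrak g))^{\mathfrak g[z]}.$$
For $k\in\mathbb Z_{\ge0}$ the simple quotient $V$ is unitary. For $k<0$ we have $c<0$. It remains to exclude $j-2<k<j-1$ with $j\ge2$.

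Use the compact involution $\phi$. Proposition 2.3, with $\mathfrak g$ in place of $\mathfrak k$, gives
$$\operatorname{neg}V=\langle\operatorname{neg}L_k(\mathfrak g)\;\Delta_{\mathfrak g}\operatorname{ch}L_1(\mathfrak g)\rangle.$$
In the lattice algebra $L_1(\mathfrak g)$, a weight $\mu$ with $(\mu|\theta)\ge2j$ occurs only in degrees at least $(\mu|\mu)/2\ge j^2$. The module $E_{j\theta}$ occurs exactly once in degree $j^2$. By Lemma 4.2,
$$\operatorname{neg}V=q^N+O(q^{N+1}),\qquad N=j(j+1)\ge6.$$
So $V$ is not unitary for $\phi$.

Suppose it is unitary for another involution. By Lemma 6.2, $V^+$ contains the subalgebra $A$ generated in weights below $N$, and $V^-$ begins with a Virasoro primary vector of weight $N$.

Under the Miura map, the strong generators $W_a$ have the basic Weyl invariants $I_a$ as their derivative-free terms. The derivative-free term of $(W_a)_{(1)}W_b$ is $(\kappa+h)(dI_a|dI_b)$.

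By the Arnold–Givental theorem [Gi], this pairing modulo decomposables is, up to non-zero factors, multiplication in the Jacobi ring of the ADE singularity. An invariant of degree $a$ corresponds to an element of degree $a-2$. The generators of that ring correspond to the following weights:
$$3\ (A_n),\qquad 4,n\ (D_n),\qquad 5,6\ (E_6),\qquad 6,8\ (E_7),\qquad 8,12\ (E_8).$$
Hence $A_N=V_N$, a contradiction, except possibly in the following cases.

*$E_6$ or $E_7$ with $N=6$, and $E_8$ with $N=12$.* Here $c<\frac67$ and $c<\frac{21}{22}$ respectively. By [FQS], $c=1-\frac6{m(m+1)}$ with $m\le5$ and $m\le10$ respectively, and $N$ lies in the Kac table. The largest entry of that table is $(m-1)(m-2)/4$, which leaves only $N=12$ and $m=9,10$. Then $48m(m+1)+1$ would be a square, but it equals 4321 or 5281.

*$D_n$ with $N=n$.* The character formulas above are equivariant for $O(2n)$. They show that the odd part of $\mathcal W^\kappa$ under $O(2n)/SO(2n)$ begins in weight $n$, corresponding to the product of all $2n$ fermions in $L_1(\mathfrak g)$. In weight $n$, the subalgebra generated by lower weights is even and has codimension at most one. It is therefore the whole even part.

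Both copies of $E_{j\theta}$ above have highest vectors fixed by the reflection in the last coordinate. So the negative direction in weight $n$ is even. It then lies in $A\subset V^+$, a contradiction. ∎

## 8. Massless modules

The construction also gives non-compact analogues of the extremal modules of [KMP1]. Let the pair be Hermitian and assume case (2) of Theorem A. Let $S$ be the spin module of $\mathfrak p$.

**Proposition 8.1.** *Let $X$ be as in Lemma 2.1, with $s=t$. Let $E_\nu\subset X\otimes S$ be a $\mathfrak k$-type with $\nu(\theta_i^\vee)\le\ell_i$ for all $i$. Then $\mathcal C^k$ has a unitary Ramond module with lowest component $\operatorname{Hom}_{\mathfrak k}(E_\nu,X\otimes S)$, on which*
$$L_0=\frac c{24}+\frac{|\nu+\rho_{\mathfrak k}|^2-(\Lambda|\Lambda)}{2|t|}.$$

*Proof.* Let $F^R$ be the Ramond Fock space. Let $U$ be the unitary irreducible $\widehat{\mathfrak k}$-module of shifted level $|t|$ with top $E_\nu^*$. The modes of $\mathcal C^k$ commute with $Q$, so they act on $H^0(\operatorname{Ind}X\otimes F^R\otimes U)$ with the required adjoints. By Lemmas 2.1 and 2.2(c), the signature of this space equals its character.

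In degree zero, the Sugawara formula gives
$$L_0=\frac{\Omega_{\mathfrak g}(X)-\Omega_{\mathfrak k}(E_\nu)}{2t}+\frac{\dim\mathfrak p}{16}.$$
Now use $|\rho|^2-|\rho_{\mathfrak k}|^2=h^\vee\dim\mathfrak p/8$. ∎

For example, let $X$ be a discrete series representation with Harish-Chandra parameter $\Lambda$, where $|(\Lambda|\alpha)|<|t|$ for all roots $\alpha$. Then $E_\nu$ with $\nu=\Lambda-\rho_{\mathfrak k}$ occurs in $X\otimes S$ [P]. Moreover
$$\nu(\theta_i^\vee)=m_i(\Lambda|\theta_i)-h_i+1<\ell_i+1.$$
So $X$ gives a unitary module with lowest energy $c/24$, that is, a massless module.
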